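\documentclass{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rhox}{\varrho_X}
\newcommand{\fP}{f|_P}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\di}{d_{\mathrm i}}
\newcommand{\jj}{\mathsf{j}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title[Sharp scale conditions for function-Rips estimators]{Sharp scale conditions for estimating the persistent homology of $\R^n$-valued functions\\ with function-Rips complexes}
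\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an $\R^n$-valued function on a compact geodesic space with convexity radius $\varrho>0$, observed on a finite $\e$-sample. Andr\'e, Li, Loiseaux and Oudot estimate the persistent homology of~$f$ from a pair of filtered Rips complexes at scales $\delta$ and $2\delta$, and leave open whether one complex is enough. Oudot and Waas showed that it is when the curvature is bounded above. We remove the curvature hypothesis: in degree $k\ge1$, a single complex works at every scale in $[2^k\e,\varrho]$. This follows from a general criterion involving the circumradii of $k$-simplices. On every closed manifold the criterion is also necessary, which determines the exact sampling density in Latschev's theorem for subsets. For pairs of scales $\delta\le\delta'$, we prove that the estimator is valid for all spaces and degrees if and only if $2\e\le\delta$ and $\delta+\e\le\delta'\le\varrho$. We also compute its exact worst-case error, in each degree, over $\mathrm{CAT}(0)$ spaces and over spaces with convex distance functions. The approximation results extend to a varying scale and to noisy input.
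\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}
Consider a function $f\colon X\to\R^n$ with modulus of continuity~$\omega$, defined on a compact geodesic space with convexity radius $\rhox>0$. We wish to recover the persistent homology $H_k(f)$ of its sublevel sets. The available data are the values of~$f$ on a finite $\e$-sample~$P$ of~$X$, and the distances between the points of~$P$.

Chazal, Guibas, Oudot and Skraba~\cite{CGOS} solved this problem for real-valued Lipschitz functions. They filter two Rips complexes $\RR^\delta(P)\subseteq\RR^{2\delta}(P)$ by the values of~$f$, and take the image of the induced morphism in homology. Andr\'e, Li, Loiseaux and Oudot~\cite{ALLO} extended the analysis to arbitrary $n$ and~$\omega$. Their main theorem says that this image is $\omega(2\delta)$-interleaved with $H_k(f)$ for $2\e\le\delta<\rhox/2$. At best, therefore, the guaranteed error is $\omega(4\e)$. Two questions remain.
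\begin{enumerate}
\item[Q1] Under the same hypotheses, does a single filtered Rips complex approximate $H_k(f)$?
\item[Q2] Which scales are admissible, and what is the true error?
\end{enumerate}
Q1 is recorded as open in~\cite[Remark~3.1]{ALLO}. It matters in practice because presenting an image module takes an additional kernel computation~\cite[Section~7]{ALLO}. Oudot and Waas~\cite{OW} recently obtained a positive answer for Lipschitz functions under the extra hypothesis that $X$ has curvature bounded above. That hypothesis excludes, for instance, the convex bodies in every non-Euclidean strictly convex normed space, although their convexity radius is infinite.

\subsection*{Contributions}
We treat both questions through one quantity: the supremum $J_k(\delta)$ of the circumradii of sets of at most $k+1$ points with diameter less than~$\delta$. Theorem~\ref{thm:main} states that the estimator built from scales $2\e\le\delta\le\delta'\le\rhox$ approximates $H_k(f)$ as soon as
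\[
J_k(\delta)+\e\le\delta',
\]
with error at most $\omega(\max\{\e,J_{k+1}(\delta')\})$. The case $\delta'=\delta$ is that of a single complex.

For Q1, we show that convexity of balls alone forces $J_k(\delta)\le(1-2^{-k})\delta$ (Theorem~\ref{thm:jung}). The answer to Q1 is thus positive, with no additional hypothesis: a single complex works in degree $k\ge1$ for every $\delta\in[2^k\e,\rhox]$, and in degree~$0$ for every $\delta\in[2\e,\rhox]$ (Corollary~\ref{cor:main}). At $\delta=2\e$, the errors in degrees $0$ and~$1$ are at most $\omega(\e)$ and $\omega(3\e/2)$. If $X$ has finite dimension $m\ge1$ and $\delta\in[2^m\e,\rhox]$, the approximation holds at the level of homotopy.

For Q2, we prove matching converses (Theorems~\ref{thm:converse} and~\ref{thm:sharp}).
\begin{itemize}
\item On each closed manifold, a single complex works for all $\e$-samples and all degrees up to~$k$ if and only if $J_k(\delta)+\e\le\delta$.
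\item A pair of scales works in all degrees, for all spaces of convexity radius at least~$\varrho$, if and only if $2\e\le\delta$ and $\delta+\e\le\delta'\le\varrho$. The smallest such pair is $(2\e,3\e)$. In particular, the density required in Q1 must depend on the degree.
\item Over $\mathrm{CAT}(0)$ spaces, and over spaces with convex distance functions, both our condition and our error bound are optimal in every degree.
\end{itemize}
One constant is left undetermined. Over all spaces of positive convexity radius, the best possible replacement for the factor $2^k$ lies between $k+1$ and~$2^k$, and we do not know its value for $k\ge2$ (Remark~\ref{rem:open}).

\subsection*{Connection to Latschev-type theorems}
When $f$ is constant, Q1 is the reconstruction problem of Hausmann~\cite{Hausmann} and Latschev~\cite{Latschev}. Jung-type inequalities are an established tool there. Attali, Lieutier and Salinas~\cite{ALS} used them in Euclidean space. Majhi~\cite{Majhi}, Komendarczyk, Majhi and Tran~\cite{KMT}, and Oudot and Waas~\cite{OW} used them under curvature bounds, sending the vertices of a barycentric subdivision to circumcenters; our Lemma~\ref{lem:T} is a variant of that construction. Wang and Zhou~\cite{WZ} proved that the Rips complex of an $\e$-dense subset of a finite-dimensional normed space with Jung constant~$\jj$ is contractible for $\delta>\e/(1-\jj)$. This is our sufficient condition in that unfiltered linear setting.

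The closest result to ours is~\cite[Theorem~1.3]{OW}. Take a $c$-Lipschitz function on a compact $\mathrm{CAT}(0)$ space, and use the dimension-free Jung constant $1/\sqrt2$. Applied to the nearest-point correspondence of an $\e$-sample, that theorem requires $\delta\ge(6+4\sqrt2)\e\approx11.7\,\e$ and gives an error of about $18.9\,c\e$ at this scale. Ours requires $\delta\ge(2+\sqrt2)\e\approx3.4\,\e$ and gives $(1+\sqrt2)c\e\approx2.4\,c\e$ at this scale, and both constants are optimal. Remark~\ref{rem:GH} compares the two results under Gromov--Hausdorff noise. Non-compact spaces, infinite samples and perturbative stability are also treated in~\cite{OW}; we do not consider them.

\subsection*{Structure of the paper}
Section~\ref{sec:background} fixes the terminology and Section~\ref{sec:results} states the results. The approximation theorems are proved in Section~\ref{sec:approx}, the circumradius bounds in Section~\ref{sec:jung}, and the converses in Sections~\ref{sec:converse} and~\ref{sec:sharp}.

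\section{Background}\label{sec:background}

Homology is singular homology over a fixed field. We write $s_+=\max\{s,0\}$.

\subsection*{Geodesic spaces and convexity}
Throughout, $(X,d)$ is a compact geodesic space, with open balls $B(x,r)$ and closed balls $\bar B(x,r)$. A finite set $P\subseteq X$ is an \emph{$\e$-sample} if its Hausdorff distance $\dH(P,X)$ to~$X$ is less than~$\e$. A subset of~$X$ is \emph{convex} if any two of its points are joined by exactly one shortest path in~$X$, and that path stays in the subset. The \emph{convexity radius} $\rhox\in[0,\infty]$ is the infimum of the radii of non-convex open balls. Intersections of convex sets are convex, so closed balls of radius less than $\rhox$ are convex too.

When the shortest path from $x$ to~$y$ is unique, $\gamma_{x,y}\colon[0,1]\to X$ denotes its constant-speed parametrization. On the set of such pairs, $\gamma_{x,y}$ depends continuously on $(x,y)$. Indeed, if $(x_i,y_i)\to(x,y)$, the paths $\gamma_{x_i,y_i}$ form a precompact family by the Arzel\`a--Ascoli theorem, and each limit is a $d(x,y)$-Lipschitz path from $x$ to~$y$, hence equals $\gamma_{x,y}$. In particular, non-empty convex sets are contractible; see also~\cite[Appendix~D]{ALLO}.

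We say that $X$ has \emph{convex distance functions} if $s\mapsto d(a,\gamma(s))$ is convex for every $a\in X$ and every constant-speed shortest path $\gamma$ contained in $B(a,\rhox)$. Compact convex subsets of strictly convex normed spaces have this property, with $\rhox=\infty$. So do compact $\mathrm{CAT}(0)$ spaces~\cite{BH}.

\subsection*{Jung functions}
The \emph{radius} of a non-empty finite set $A\subseteq X$ is $\rad A=\min_{x\in X}\max_{a\in A}d(x,a)$. It is monotone in~$A$ and at most $\diam A$. For $k\in\N\cup\{\infty\}$ and $\delta>0$, let
\[
J_k(\delta)=\sup\{\rad A \mid \emptyset\neq A\subseteq X\text{ finite},\ \#A\le k+1,\ \diam A<\delta\}.
\]
This is non-decreasing in $k$ and~$\delta$. We have $J_0(\delta)=0$, $J_1(\delta)\le\delta/2$ and $J_\infty(\delta)\le\delta$.

\subsection*{Moduli of continuity}
A \emph{modulus} is a non-decreasing subadditive function $\omega\colon\R_{\ge0}\to\R_{\ge0}$ that tends to $0$ at~$0$. Such a function is continuous. A map $f\colon X\to\R^n$ is \emph{$\omega$-continuous} if $\|f(x)-f(y)\|_\infty\le\omega(d(x,y))$ for all $x,y\in X$.

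\subsection*{Complexes and filtrations}
We identify a simplicial complex on a finite set~$P$ with its realization, the set of probability vectors $\mu\in\R^P$ whose support is a simplex. For a non-zero family $(w_p)_{p\in P}$ of non-negative numbers, $\langle w_p\rangle_{p\in P}$ is the probability vector proportional to it. The \emph{Rips complex} $\RR^\delta(P)$ consists of the non-empty subsets of~$P$ of diameter less than~$\delta$.

We order $\R^n$ coordinatewise, and write $t+a$ for $t+(a,\dots,a)$ when $t\in\R^n$ and $a\in\R$. The sublevel sets $X_t=\{x\mid f(x)\le t\}$ define the persistence module $H_k(f)=(H_k(X_t))_{t\in\R^n}$. The \emph{function-Rips filtration} at scale~$\delta$ is $\RR^\delta(\fP)=(\RR^\delta(P\cap X_t))_{t\in\R^n}$.

\subsection*{Interleavings}
Let $a,b\ge0$. Two modules $M,N$ over $\R^n$ are \emph{$(a,b)$-interleaved} if there are maps $M_t\to N_{t+a}$ and $N_t\to M_{t+b}$, natural in~$t$, whose composites are the structure maps $M_t\to M_{t+a+b}$ and $N_t\to N_{t+a+b}$. For $a=b$ we say \emph{$a$-interleaved}, and $\di(M,N)$ is the infimum of such~$a$. An $(a,b)$-interleaving yields a $\max\{a,b\}$-interleaving. Two modules over $I\times\R^n$, with $I$ an interval, are \emph{vertically} interleaved if the same holds with maps that fix the coordinate in~$I$ and are natural in all coordinates.

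Two filtered spaces $Y,Z$ are \emph{$(a,b)$-interleaved up to homotopy} if there are maps $S\colon Y\to Z$ and $T\colon Z\to Y$ with $S(Y_t)\subseteq Z_{t+a}$ and $T(Z_t)\subseteq Y_{t+b}$, and homotopies $TS\simeq\mathrm{id}$ and $ST\simeq\mathrm{id}$ that move each $Y_t$ within $Y_{t+a+b}$ and each $Z_t$ within $Z_{t+a+b}$. Then $Y\simeq Z$, and their homology modules are $(a,b)$-interleaved in all degrees.

\section{Problem statement and main results}\label{sec:results}

Unless stated otherwise, $X$ is a compact geodesic space with $\rhox>0$, the function $f\colon X\to\R^n$ is $\omega$-continuous, and $P$ is an $\e$-sample of~$X$. These are the hypotheses of~\cite{ALLO}. For real numbers $0<\delta\le\delta'$, we consider the estimator
\[
H_k(\RR^{\delta\to\delta'}(\fP))=\im\bigl(H_k(\RR^\delta(\fP))\longrightarrow H_k(\RR^{\delta'}(\fP))\bigr).
\]
It is the estimator of~\cite{CGOS,ALLO} when $\delta'=2\delta$, and it is $H_k(\RR^\delta(\fP))$ when $\delta'=\delta$.

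\subsection{Estimation at fixed scales}

\begin{theorem}\label{thm:main}
Let $k\in\N\cup\{\infty\}$, and suppose that
\begin{equation}\label{eq:cond}
2\e\le\delta\le\delta'\le\rhox\qquad\text{and}\qquad J_k(\delta)+\e\le\delta'.
\end{equation}
Let $r\ge\max\{\e,J_{k+1}(\delta')\}$.
\begin{enumerate}
\item If $k$ is finite, then $H_k(f)$ and $H_k(\RR^{\delta\to\delta'}(\fP))$ are $(\omega(\e),\omega(r))$-interleaved, hence $\omega(r)$-interleaved.
\item If $k=\infty$ and $\delta'=\delta$, then the sublevel filtration of~$f$ and $\RR^\delta(\fP)$ are $(\omega(\e),\omega(r))$-interleaved up to homotopy. In particular, $\RR^\delta(P)\simeq X$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:approx}. To take $\delta'=\delta$, one needs $J_k(\delta)$ to be smaller than~$\delta$. The first item below shows that this is automatic in each finite degree. The last two items are classical and are listed for later use.

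\begin{theorem}\label{thm:jung}
Let $0<\delta\le\rhox$ and $k\in\N$.
\begin{enumerate}
\item $J_k(\delta)\le(1-2^{-k})\,\delta$.
\item If $X$ has covering dimension at most $m<\infty$, then $J_\infty(\delta)=J_m(\delta)$.
\item If $X$ has convex distance functions, then $J_k(\delta)\le\frac{k}{k+1}\,\delta$.
\item If $X$ is $\mathrm{CAT}(0)$, then $J_k(\delta)\le\sqrt{k/(2k+2)}\;\delta$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:jung}. Substituting (i) and~(ii) into Theorem~\ref{thm:main} answers~Q1.

\begin{corollary}\label{cor:main}
Let $k\in\N$.
\begin{enumerate}
\item If $2^{\max\{k,1\}}\e\le\delta\le\rhox$, then $H_k(f)$ and $H_k(\RR^\delta(\fP))$ are $\omega\bigl((1-2^{-k-1})\delta\bigr)$-interleaved.
\item If $X$ has covering dimension at most $m$, with $1\le m<\infty$, and $2^m\e\le\delta\le\rhox$, then the sublevel filtration of~$f$ and $\RR^\delta(\fP)$ are $\bigl(\omega(\e),\omega((1-2^{-m})\delta)\bigr)$-interleaved up to homotopy.
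\item If $2\e\le\delta$ and $\delta+\e\le\delta'\le\rhox$, then $H_k(f)$ and $H_k(\RR^{\delta\to\delta'}(\fP))$ are $\omega\bigl((1-2^{-k-1})\delta'\bigr)$-interleaved.
\end{enumerate}
\end{corollary}

With $\delta'=2\delta$, item~(iii) contains~\cite[Theorem~3.2(iii)]{ALLO}. With $(\delta,\delta')=(2\e,3\e)$, it relaxes the sampling condition from $\e<\rhox/4$ to $\e\le\rhox/3$, and lowers the error bound from $\omega(4\e)$ to $\omega(3\e)$ in all degrees.

\subsection{Optimality of the scales and of the error}

On a manifold, condition~\eqref{eq:cond} describes exactly when a single complex can be used. The metric need not be Riemannian.

\begin{theorem}\label{thm:converse}
Suppose that $X$ is a topological manifold without boundary. Let $2\e\le\delta\le\rhox$ and $k\in\N\cup\{\infty\}$. The following are equivalent:
\begin{enumerate}
\item $J_k(\delta)+\e\le\delta$;
\item for every $\e$-sample $P$, every modulus $\omega$, every $\omega$-continuous $f$ and every degree $j\le k$, the modules $H_j(f)$ and $H_j(\RR^\delta(\fP))$ are $\omega(\delta)$-interleaved;
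\item for every $\e$-sample $P$ and every degree $j\le k$, we have $H_j(\RR^\delta(P))\cong H_j(X)$.
\end{enumerate}
For $k=\infty$, they are also equivalent to having $\RR^\delta(P)\simeq X$ for every $\e$-sample~$P$.
\end{theorem}

The proof is in Section~\ref{sec:converse}.

\begin{example}
Let $X$ be a flat $m$-torus and $2\e\le\delta\le\rhox$. At these scales, diameters and radii can be computed in the universal cover, so Jung's theorem gives $J_\infty(\delta)=\sqrt{m/(2m+2)}\,\delta$. Hence $\RR^\delta(P)\simeq X$ for all $\e$-samples $P$ if and only if $\e\le\bigl(1-\sqrt{m/(2m+2)}\bigr)\delta$.
\end{example}

The next result, proved in Section~\ref{sec:sharp}, concerns arbitrary pairs of scales.

\begin{theorem}\label{thm:sharp}
Let $\e,\varrho>0$ and $0<\delta\le\delta'$ be real numbers, and let $n\ge1$.
\begin{enumerate}
\item The distance $\di\bigl(H_k(f),H_k(\RR^{\delta\to\delta'}(\fP))\bigr)$ is finite for all $X$ with $\rhox\ge\varrho$, all $f$, all $\e$-samples $P$ and all $k\in\N$ if and only if
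\[
2\e\le\delta\qquad\text{and}\qquad\delta+\e\le\delta'\le\varrho .
\]
\item Let $X$ range over one of the following two classes:
\begin{itemize}
\item compact spaces with $\rhox=\infty$ and convex distance functions, in which case set $\jj_k=\frac{k}{k+1}$;
\item compact $\mathrm{CAT}(0)$ spaces, in which case set $\jj_k=\sqrt{k/(2k+2)}$.
\end{itemize}
Fix $k\in\N$ and an unbounded modulus~$\omega$, and assume $2\e\le\delta$. With $f$ ranging over $\omega$-continuous functions and $P$ over $\e$-samples,
\[
\sup_{X,f,P}\ \di\bigl(H_k(f),H_k(\RR^{\delta\to\delta'}(\fP))\bigr)=
\begin{cases}
\omega(\jj_{k+1}\delta')&\text{if }\ \jj_k\delta+\e\le\delta',\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

Non-zero Lipschitz and H\"older moduli are unbounded. Letting $k\to\infty$ in~(ii) shows that, for such moduli and throughout the range in~(i), the best error bound valid in all degrees is exactly $\omega(\delta')$.

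\begin{remark}\label{rem:open}
For $k\ge1$, let $c_k$ be the infimum of the constants $c$ such that $H_k(\RR^\delta(\fP))$ is $\omega(\delta)$-interleaved with $H_k(f)$ for all $X,f,P$ with $c\e\le\delta\le\rhox$. Corollary~\ref{cor:main} gives $c_k\le2^k$. Theorem~\ref{thm:sharp}(ii) for $k\ge2$, and the circle in Section~\ref{sec:sharp} for $k=1$, give $c_k\ge k+1$. Thus $c_1=2$, but we do not determine $c_k$ for $k\ge2$. We also do not know whether $J_\infty(\delta)<\delta$ must hold for $\delta\le\rhox$ when $X$ is infinite-dimensional.
\end{remark}

\subsection{Estimation across scales}

When $\e$ is unknown, one can follow~\cite{ALLO} and keep the scale as an extra persistence parameter. We regard $H_k(f)$ as a module over $I\times\R^n$ that is constant along the interval~$I$.

\begin{theorem}\label{thm:vary}
Let $k\in\N$ and $I=[\delta_1,\delta_0]$. Let $\theta\colon I\to\R$ be non-decreasing, and suppose that each pair $(\delta,\theta(\delta))$ with $\delta\in I$ satisfies~\eqref{eq:cond}. Let $r\ge\max\{\e,J_{k+1}(\theta(\delta_0))\}$. Then, over $I\times\R^n$, the modules $H_k(f)$ and $H_k(\RR^{\bullet\to\theta(\bullet)}(\fP))$ are vertically $(\omega(\e),\omega(r))$-interleaved.
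\end{theorem}

The choice $\theta(\delta)=2\delta$ recovers~\cite[Theorem~3.6(iii)]{ALLO}. The choice $\theta(\delta)=\delta$ shows that no smoothing is needed: for $\delta_0\le\rhox$, the module $H_k(\RR^\bullet(\fP))$ is itself vertically $\omega((1-2^{-k-1})\delta_0)$-interleaved with $H_k(f)$ over $[2^{\max\{k,1\}}\e,\delta_0]\times\R^n$.

\subsection{Noisy input}\label{sec:noise}

Now let $P$ be an abstract finite set, with a symmetric function $\tilde d\colon P\times P\to\R_{\ge0}$ vanishing on the diagonal and a function $\tilde f\colon P\to\R^n$. Suppose there is a map $P\to X$, $p\mapsto\bar p$, whose image is an $\e$-sample and which satisfies
\begin{equation}\label{eq:noise}
|\tilde d(p,q)-d(\bar p,\bar q)|\le\eta,\qquad\|\tilde f(p)-f(\bar p)\|_\infty\le\zeta\qquad(p,q\in P).
\end{equation}

\begin{proposition}\label{prop:noise}
Theorems~\ref{thm:main} and~\ref{thm:vary} hold for the Rips filtrations built from $\tilde d$ and~$\tilde f$, with the following changes. Condition~\eqref{eq:cond} becomes
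\begin{equation}\label{eq:condnoise}
2\e+\eta\le\delta\le\delta'\le\rhox-\eta\qquad\text{and}\qquad J_k(\delta+\eta)+\e+\eta\le\delta'.
\end{equation}
The number $r$ is at least $\max\{\e,J_{k+1}(\delta'+\eta)\}$, where $\delta'=\theta(\delta_0)$ in Theorem~\ref{thm:vary}. The interleaving parameters are $(\omega(\e)+\zeta,\ \omega(r)+\zeta)$.
\end{proposition}

\begin{remark}\label{rem:GH}
This covers Gromov--Hausdorff noise. Let $Q$ be a finite metric space carrying a function, and let $C\subseteq Q\times X$ be a correspondence that distorts distances by at most~$\eta$ and function values by at most~$\zeta$. For any $\e>0$, choose a finite $P\subseteq C$ that projects onto~$Q$ and onto an $\e$-sample of~$X$, and pull the data back from $Q$ to~$P$. Then \eqref{eq:noise} holds. The projection $P\to Q$ and any section of it are level-preserving simplicial maps whose composites are contiguous to the identities, so the conclusions for $P$ hold for~$Q$.

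Suppose that $X$ is not a point, that $f$ is $c$-Lipschitz, and that $J_\infty(s)\le\jj s$ for all $s\le\delta+\eta\le\rhox$. For $\eta<\frac{1-\jj}{1+\jj}\delta$, taking $\e$ small gives an interleaving up to homotopy with error $c(\jj\delta+\jj\eta)+\zeta$. The bound that \cite[Theorem~1.3]{OW} gives in terms of~$\jj$, with the same threshold on~$\eta$ and under a curvature hypothesis, is $c\bigl(\jj\delta+\frac{2\jj}{1-\jj}\eta\bigr)+\zeta$.
\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:vary} and of Proposition~\ref{prop:noise}}\label{sec:approx}

We work in the setting of Section~\ref{sec:noise}. Exact input is the case $\bar p=p$, $\eta=\zeta=0$. For $\sigma\subseteq P$, we write $\rad\sigma$ for the radius of $\{\bar p\mid p\in\sigma\}$. Let $K$ be the complex of all non-empty $\sigma\subseteq P$ with $\rad\sigma<\rhox$. We construct maps $T\colon K\to X$ and $S\colon X\to K$ that depend neither on the scales nor on~$f$. The first one exists whether or not the sample is dense.

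\begin{lemma}\label{lem:T}
There is a continuous map $T\colon K\to X$ such that, for every $\mu\in K$, some $p\in\supp\mu$ satisfies $d(\bar p,T\mu)\le\rad(\supp\mu)$.
\end{lemma}

\begin{proof}
A simplex of the barycentric subdivision of~$K$ is a chain $c=(\sigma_0\subsetneq\dots\subsetneq\sigma_j)$. Assign to it the set
\[
C(c)=\bigcap_{p\in\sigma_0}\bar B(\bar p,\rad\sigma_j).
\]
This set is convex, and it contains any point realizing the radius of~$\sigma_j$. Hence it is contractible. Passing to a face $c'$ of~$c$ can only enlarge the first set of the chain and shrink the last one, so $C(c')\subseteq C(c)$. We can therefore define $T$ by induction over the skeleta of the subdivision, so that $T(c)\subseteq C(c)$ for all~$c$. If $\mu$ is in the relative interior of~$c$, then $\supp\mu=\sigma_j$, and any $p\in\sigma_0$ has the required property.
\end{proof}

Fix any number $e$ with $\dH(\{\bar p\mid p\in P\},X)<e<\e$, and set
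\[
S(x)=\bigl\langle(e-d(x,\bar p))_+\bigr\rangle_{p\in P},\qquad N(x)=\supp S(x)=\{p\in P\mid d(x,\bar p)<e\}.
\]
The map $S$ is well defined and continuous, and $\rad N(x)<e$. Write $\RR^\delta$ for the Rips complex of $(P,\tilde d)$, and $\RR^\delta_t$ for its full subcomplex on $\{p\mid\tilde f(p)\le t\}$.

Assume that $2\e+\eta\le\delta\le\delta'\le\rhox-\eta$. By~\eqref{eq:noise}, each $N(x)$ has $\tilde d$-diameter less than $2e+\eta<\delta$, and each simplex of $\RR^{\delta'}$ has radius less than $\delta'+\eta\le\rhox$. Thus
\[
S(X)\subseteq\RR^\delta\subseteq\RR^{\delta'}\subseteq K.
\]

\begin{lemma}\label{lem:homotopies}
Under this assumption, the following hold.
\begin{enumerate}
\item There is a homotopy $G$ from $\mathrm{id}_X$ to $TS$ such that $\|f(G(x,s))-f(x)\|_\infty\le2\omega(\e)$ for all $x,s$.
\item Let $u=\delta'-\eta-e$, and let $A\subseteq\RR^\delta$ be the subcomplex of simplices of radius less than~$u$. There is a homotopy $G'\colon A\times[0,1]\to\RR^{\delta'}$ from the inclusion to $ST|_A$ such that the support of $G'(\mu,s)$ is contained in $\supp\mu\cup N(T\mu)$ and has radius less than~$u$, for all $\mu,s$.
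\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:T}, some $p\in N(x)$ has $d(\bar p,TSx)\le\rad N(x)<e$. So $x$ and $TSx$ both lie in the convex ball $B(\bar p,e)$. The map $G(x,s)=\gamma_{x,TSx}(s)$ is therefore defined and continuous, and $G(x,s)$ lies in that ball. Both $f(G(x,s))$ and $f(x)$ are within $\omega(\e)$ of $f(\bar p)$.

(ii) We first discard the vertices that are far from~$T\mu$. For $\mu\in A$, let
\[
\mu^*=\bigl\langle\mu_p\,(u-d(\bar p,T\mu))_+\bigr\rangle_{p\in P}.
\]
Lemma~\ref{lem:T} shows that at least one weight is positive, so $\mu\mapsto\mu^*$ is well defined and continuous. Let $G'$ move linearly from $\mu$ to~$\mu^*$, and then linearly from $\mu^*$ to~$ST\mu$.

During the first move, the support stays in $\supp\mu$. During the second, it stays in $\tau=\supp\mu^*\cup N(T\mu)$. Both $\supp\mu^*$ and $N(T\mu)$ are simplices of~$\RR^\delta$. For $p\in\supp\mu^*$ and $q\in N(T\mu)$,
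\[
\tilde d(p,q)\le d(\bar p,T\mu)+d(T\mu,\bar q)+\eta<u+e+\eta=\delta'.
\]
Hence $\tau$ is a simplex of $\RR^{\delta'}$. Finally, $e<u$, so $d(\bar p,T\mu)<u$ for all $p\in\tau$, and $\rad\tau<u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, with noise]
Assume~\eqref{eq:condnoise}, and put $a=\omega(\e)+\zeta$ and $b=\omega(r)+\zeta$. Let $L_t\subseteq\RR^{\delta'}_t$ be the subcomplex of simplices of radius at most~$r$.

If $x\in X_t$ and $p\in N(x)$, then $\tilde f(p)\le f(\bar p)+\zeta\le t+a$. Also $\rad N(x)<\e\le r$. If $\mu\in L_t$, then Lemma~\ref{lem:T} gives $p$ with $\tilde f(p)\le t$ and $d(\bar p,T\mu)\le r$, so $f(T\mu)\le t+b$. Therefore
\begin{equation}\label{eq:levels}
S(X_t)\subseteq\RR^\delta_{t+a}\cap L_{t+a},\qquad T(L_t)\subseteq X_{t+b}.
\end{equation}
Since $2\omega(\e)\le a+b$, the homotopy $G$ moves $X_t$ within $X_{t+a+b}$. By~\eqref{eq:levels} and the condition on supports, $G'$ moves $A\cap L_t$ within $\RR^{\delta'}_{t+a+b}$.

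Since $r\ge J_{k+1}(\delta'+\eta)$, the complex $L_t$ contains the $(k+1)$-skeleton of $\RR^{\delta'}_t$. Since $J_k(\delta+\eta)\le\delta'-\eta-\e<u$, the complex $A\cap L_t$ contains the $k$-skeleton of $\RR^\delta_t$. If $k=\infty$ and $\delta'=\delta$, these inclusions give $L_t=\RR^\delta_t$ and $A=\RR^\delta$. Then $S,T,G,G'$ form the interleaving up to homotopy asserted in~(ii).

Let $k$ be finite. Write $\iota\colon H_k(\RR^\delta_t)\to H_k(\RR^{\delta'}_t)$ for the map induced by inclusion, and $M_t$ for its image. The inclusion of $L_t$ induces an isomorphism $H_k(L_t)\cong H_k(\RR^{\delta'}_t)$. Define
\begin{equation}\label{eq:maps}
\begin{aligned}
\varphi_t&\colon H_k(X_t)\xrightarrow{\ S_*\ }H_k(\RR^\delta_{t+a})\xrightarrow{\ \iota\ }M_{t+a},\\
\psi_t&\colon M_t\subseteq H_k(\RR^{\delta'}_t)\cong H_k(L_t)\xrightarrow{\ T_*\ }H_k(X_{t+b}).
\end{aligned}
\end{equation}
Both are natural in~$t$. Because $S(X_t)\subseteq L_{t+a}$, the composite $\psi_{t+a}\varphi_t$ is induced by $TS\colon X_t\to X_{t+a+b}$. The homotopy $G$ shows that it is the structure map.

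In the other direction, every class in $M_t$ is represented by a cycle $z$ in the $k$-skeleton of $\RR^\delta_t$, hence in $A\cap L_t$. Its image under $\varphi_{t+b}\psi_t$ is represented by $ST(z)$. The homotopy $G'$ shows that $ST(z)$ is homologous to $z$ in $\RR^{\delta'}_{t+a+b}$. So this composite is the structure map too, which proves~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vary}, with noise]
By monotonicity, the given $r$ is admissible for all pairs $(\delta,\theta(\delta))$ with $\delta\in I$. Define the maps~\eqref{eq:maps} for each of these pairs, using the same $S$, $T$ and~$r$. The complexes $\RR^\delta_t$, $\RR^{\theta(\delta)}_t$ and $L_t$ increase with~$\delta$, and every arrow in~\eqref{eq:maps} comes from an inclusion or from a restriction of $S$ or~$T$. Hence $\varphi$ and $\psi$ are natural in $(\delta,t)$, and they form a vertical interleaving. This also completes the proof of Proposition~\ref{prop:noise}.
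\end{proof}

\section{Proof of Theorem~\ref{thm:jung}}\label{sec:jung}

\begin{proof}[Proof of Theorem~\ref{thm:jung}\,\textnormal{(i)}]
Let $A=\{a_0,\dots,a_k\}$, with repetitions allowed, have diameter $D<\delta$. The set $C=\bigcap_{a\in A}\bar B(a,D)$ is convex and contains~$A$. We construct points $x_0,\dots,x_k\in C$ such that
\[
d(x_j,a_i)\le(1-2^{-j})D\qquad\text{for all } i\le j.
\]
Take $x_0=a_0$. To obtain $x_j$, travel from $x_{j-1}$ along the shortest path to~$a_j$ for a distance $2^{-j}D$, stopping at $a_j$ if it is reached sooner. Then $x_j\in C$ by convexity. Since $x_{j-1}\in C$, we have $d(x_{j-1},a_j)\le D$, and so $d(x_j,a_j)\le(1-2^{-j})D$. For $i<j$,
\[
d(x_j,a_i)\le(1-2^{-j+1})D+2^{-j}D=(1-2^{-j})D.
\]
The point $x_k$ shows that $\rad A\le(1-2^{-k})D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jung}\,\textnormal{(ii)}]
This is a Helly-type argument; compare~\cite{CL} for $\mathrm{CAT}(0)$ spaces. We use the following fact~\cite[Theorem~VI\,4]{HW}: if a compact metric space has dimension at most~$l$, then every continuous map from a closed subset to the sphere $\mathbb S^l$ extends to the whole space.

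Consider a finite set of diameter less than~$\delta$ and radius~$r$. Let $\sigma$ be a minimal subset of it with radius~$r$, and let $j=\#\sigma-1$. It suffices to show that $j\le m$, so suppose $j>m$. Lemma~\ref{lem:T}, applied with $P=\sigma$, gives a map $T$ from the full simplex on~$\sigma$ to~$X$. On the compact set $Y=T(\partial\sigma)$, define
\[
S'(y)=\bigl\langle(r-d(y,p))_+\bigr\rangle_{p\in\sigma}.
\]
This is well defined because proper faces of~$\sigma$ have radius less than~$r$. The support of $S'(y)$ has radius less than~$r$, so $S'$ maps $Y$ to $\partial\sigma\cong\mathbb S^{j-1}$.

For $\mu\in\partial\sigma$, the point $\mu^*=\langle\mu_p\,(r-d(p,T\mu))_+\rangle_{p\in\sigma}$ is well defined, and its support lies in both $\supp\mu$ and $\supp S'T\mu$. Moving linearly from $\mu$ to $\mu^*$ to $S'T\mu$ shows that $S'T|_{\partial\sigma}$ is homotopic to the identity of~$\partial\sigma$. However, $\dim X\le j-1$, so $S'$ extends to a map $X\to\partial\sigma$. Then $S'T|_{\partial\sigma}$ extends over the simplex and is null-homotopic, a contradiction.
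\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jung}\,\textnormal{(iii)} and \textnormal{(iv)}]
Item~(iii) is Bohnenblust's bound~\cite{Bohnenblust} in normed spaces, and the usual averaging proof applies. With $A,D,C$ as in~(i), put $x_0=a_0$ and $x_j=\gamma_{x_{j-1},a_j}(1/(j+1))$. All these paths lie in~$C$. By induction, $d(x_j,a)\le\frac1{j+1}\sum_{i\le j}d(a_i,a)$ for every $a\in A$. For $j=k$, one term of the sum vanishes, so $\rad A\le\frac{k}{k+1}D$.

Item~(iv) is the theorem of Lang and Schroeder~\cite{LS} that a set $A$ of at most $k+1$ points in a complete $\mathrm{CAT}(0)$ space satisfies $\rad A\le\sqrt{k/(2k+2)}\,\diam A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

We start with an observation that is also used in the next section. Since $f$ is bounded, $X_t=X$ for all large~$t$. Evaluating an interleaving at such levels gives
\begin{equation}\label{eq:top}
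\di\bigl(H_j(f),H_j(\RR^{\delta\to\delta'}(\fP))\bigr)<\infty
\ \Longrightarrow\
H_j(X)\cong\im\bigl(H_j(\RR^\delta(P))\to H_j(\RR^{\delta'}(P))\bigr).
\end{equation}

The manifold hypothesis enters only through the next lemma, whose proof is standard in nonpositive curvature~\cite[Proposition~II.5.12]{BH}.

\begin{lemma}\label{lem:extend}
Suppose $X$ is a manifold without boundary and $0<d(a,x)<\delta\le\rhox$. Then there is $y\in X$ with $d(a,y)=\delta$ and $d(x,y)=\delta-d(a,x)$.
\end{lemma}

\begin{proof}
In the compact set $\{y\mid d(a,x)+d(x,y)=d(a,y)\le\delta\}$, which contains~$x$, choose $y$ farthest from~$a$. Suppose $d(a,y)<\delta$, and let $B=B(a,s)$ with $d(a,y)<s<\delta$. By the choice of~$y$, no shortest path from a point of $B\setminus\{y\}$ to~$a$ passes through~$y$. Sliding along shortest paths to~$a$ therefore contracts both $B$ and $B\setminus\{y\}$. So the local homology $H_*(B,B\setminus\{y\})$ vanishes, which is impossible in a manifold without boundary.
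\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:main} with $r=\delta$ gives (i)$\Rightarrow$(ii), and~\eqref{eq:top} gives (ii)$\Rightarrow$(iii). For $k=\infty$, Theorem~\ref{thm:main} also shows that (i) implies $\RR^\delta(P)\simeq X$ for all~$P$, which implies~(iii). It remains to assume that (i) fails and to construct a sample violating~(iii).

There is a finite set of at most $k+1$ points with diameter less than~$\delta$ and radius greater than $\delta-\e$. Take such a set $\sigma$ minimal under inclusion, and put $j=\#\sigma-1\le k$ and $r=\rad\sigma<\delta$. Since $J_1(\delta)\le\delta/2\le\delta-\e$, we have $j\ge2$. Consider the compact set
\[
F=\{x\in X\mid d(x,a)\ge\delta\text{ for some }a\in\sigma\}.
\]
If $x\notin F$, then some $a\in\sigma$ satisfies $r\le d(a,x)<\delta$. By Lemma~\ref{lem:extend}, $d(x,F)\le\delta-r<\e$. Hence a sufficiently dense finite subset $Q\subseteq F$ is an $\e$-sample of~$X$. Let $P=Q\cup\sigma$. By the definition of~$F$, the simplex $\sigma$ is maximal in $\RR^\delta(P)$. Deleting its interior leaves a subcomplex~$R'$.

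Construct $S$ and $T$ as in Section~\ref{sec:approx}, choosing $e$ with $\max\{\dH(P,X),\delta-r\}<e<\e$. Apply Lemma~\ref{lem:homotopies} with $\delta'=\delta$ and $\eta=0$. Then $u=\delta-e$, and
\[
e<\delta-\e<u<r.
\]
The sets $N(x)$ have radius less than~$r$, so $S(X)\subseteq R'$. By minimality, the proper faces of~$\sigma$ have radius at most $\delta-\e$, so $\partial\sigma\subseteq A$. The homotopy $G'$ uses only supports of radius less than~$u$, so it stays in~$R'$. Thus the inclusion $\partial\sigma\to R'$ is homotopic to $ST|_{\partial\sigma}$. The latter map is null-homotopic in~$R'$, since $T$ is defined on the whole simplex~$\sigma$. It follows that
\[
\RR^\delta(P)\simeq R'\vee\mathbb S^j.
\]
Finally, $TS\simeq\mathrm{id}_X$, so $S$ embeds $H_j(X)$ in the finite-dimensional space $H_j(R')$. Therefore $\dim H_j(\RR^\delta(P))>\dim H_j(X)$, and (iii) fails.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

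We need a criterion for $S$ to be null-homotopic, and a family of normed spaces.

\begin{lemma}\label{lem:fill}
Let $P\subseteq X$, $e$, $S$ and $N$ be as in Section~\ref{sec:approx}, with exact input and $2e\le\delta'$. Let $\sigma$ be a simplex of $\RR^{\delta'}(P)$, and let $Y\subseteq X$ satisfy $d(y,\sigma)<\delta'-e$ for all $y\in Y$. Then $S|_Y$ is null-homotopic in $\RR^{\delta'}\bigl(\sigma\cup\bigcup_{y\in Y}N(y)\bigr)$.
\end{lemma}

\begin{proof}
The map $S'(y)=\langle(\delta'-e-d(y,p))_+\rangle_{p\in\sigma}$ sends $Y$ into the contractible simplex~$\sigma$. By the triangle inequality, $N(y)\cup\supp S'(y)$ has diameter less than~$\delta'$. So the linear homotopy from $S|_Y$ to $S'$ stays in the stated complex.
\end{proof}

For $m\ge1$ and $2\le q<\infty$, let $V_{m,q}$ be the hyperplane $\{x\in\R^{m+1}\mid\sum_i x_i=0\}$ with the strictly convex norm $\|x\|=2^{-1/q}\|x\|_q$. For $0\le i\le m$, let $v_i\in V_{m,q}$ have $i$-th coordinate $\frac m{m+1}$ and all other coordinates $-\frac1{m+1}$. Then $\|v_i-v_j\|=1$ for $i\ne j$. Put $\lambda=\|v_i\|\le1$. We use four facts.
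\begin{enumerate}[label=\textnormal{(V\arabic*)}]
\item If $q=2$, then $\lambda=\sqrt{m/(2m+2)}$. As $q\to\infty$, we have $\lambda\to\frac m{m+1}$.
\item Every $x\in V_{m,q}$ satisfies $\max_i\|x-v_i\|\ge\lambda$.
\item If $m\ge2$ and $q$ is either $2$ or large enough, then $\|v_i+v_j\|\le1$ for $i\neq j$.
\item The number $\Lambda=\max_{\|x\|=\lambda}\min_i\|x-v_i\|$ is at most $1$ for $q=2$, and $\limsup_{q\to\infty}\Lambda\le1$.
\end{enumerate}
Fact (V1) is a direct computation. For (V2), the function $\max_i\|x-v_i\|$ is convex and invariant under permutations of the coordinates, so averaging shows that it is smallest at~$0$. Fact (V3) follows from $v_i\cdot v_j<0$ and from $\|v_i+v_j\|_\infty=\max\{m-1,2\}/(m+1)<1$. For (V4), choose $i$ with $x\cdot v_i=x_i\ge0$. If $q=2$, then $\|x-v_i\|\le\sqrt2\,\lambda\le1$. If $\|x\|_\infty=\frac m{m+1}$, then $\|x-v_i\|_\infty\le1$; the claim follows because the norms converge to $\|\cdot\|_\infty$ uniformly on bounded sets.

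\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textnormal{(ii)}]
When $\jj_k\delta+\e\le\delta'$, the upper bound follows from Theorems~\ref{thm:main} and~\ref{thm:jung}, since $\e\le\delta'/2\le\jj_{k+1}\delta'$. In both lower bounds, $X$ is a closed ball centered at the origin of some $V_{m,q}$. We take $q$ large for the first class and $q=2$ for the second.

\smallskip
\emph{Case 1: $\jj_k\delta+\e>\delta'$.} Here $\jj_k>1/2$, so $k\ge2$. We exhibit a cross-polytope with a maximal face, a familiar way of producing homology in Rips complexes (see e.g.~\cite{AV}). Take $m=k$. Choose $D<\delta$ and~$q$ so that (V3) holds and $\lambda D+\e>\delta'$. Let $X=\bar B(0,2\delta')$, $a_i=Dv_i$, $\sigma=\{a_0,\dots,a_k\}$, and
\[
F=\{x\in X\mid\|x-a_i\|\ge\delta'\text{ for some }i\}.
\]
Since $2\lambda D>2(\delta'-\e)\ge\delta'$, each $-a_i$ belongs to~$F$, whereas no $a_i$ does.

If $x\in X\setminus F$, then (V2) gives $i$ with $\lambda D\le\|x-a_i\|<\delta'$. Extend the segment from $a_i$ through~$x$ to length~$\delta'$. Its endpoint has norm at most $2\delta'$, so it lies in~$F$, at distance at most $\delta'-\lambda D<\e$ from~$x$. Hence $F$ contains an $\e$-sample $Q$ of~$X$ that includes all the points $-a_i$. Let $P=Q\cup\sigma$.

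By (V3), the join of the $k+1$ pairs $\{a_i,-a_i\}$ is a subcomplex of $\RR^\delta(P)$. It is a $k$-sphere, and its fundamental cycle has a non-zero coefficient on~$\sigma$. The simplex $\sigma$ is maximal in $\RR^{\delta'}(P)$, so this cycle is not a boundary there. Since $H_k(X)=0$, \eqref{eq:top} shows that the interleaving distance is infinite for every~$f$.

\smallskip
\emph{Case 2: $\jj_k\delta+\e\le\delta'$.} Given $0\le h<\omega(\jj_{k+1}\delta')$, we construct an example with no $h$-interleaving. We may assume $n=1$: in general, repeat the function in every coordinate and restrict the modules to the diagonal.

Take $m=k+1$. By (V1), (V4) and the continuity of~$\omega$, we can choose $D<\delta'$, and then $q$, so that $\ell=\lambda D$ satisfies $\omega(\ell)>h$ and so that $\Lambda D<\delta'$. Next choose $0<\e_1\le\e$ so small that
\[
\Lambda D<\delta'-\e_1\qquad\text{and}\qquad t:=-\omega(\ell)+\omega(\e_1)<-h.
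\]
Put $s=-\omega(\ell)-\omega(\delta')$. As $\omega$ is unbounded, there is $R>\ell$ with $-\omega(R)\le s-h$. Let $X=\bar B(0,R)$ and $f(x)=-\omega(\|x\|)$. This function is $\omega$-continuous, because $\omega$ is subadditive and non-decreasing. Let $P$ be an $\e_1$-sample containing $\sigma=\{Dv_0,\dots,Dv_{k+1}\}$, and let $M=H_k(\RR^{\delta\to\delta'}(\fP))$.

Each sublevel set of~$f$ at a level in $[-\omega(R),0)$ is a shell $\{\alpha\le\|x\|\le R\}$ with $0<\alpha\le R$. Hence $H_k(X_{s-h})\to H_k(X_{t+h})$ has rank $\dim H_k(\mathbb S^k)$. An $h$-interleaving would factor this map through $M_s\to M_t$.

Now use the interleaving~\eqref{eq:maps}, with $\e_1$ in place of~$\e$ and with $r=\delta'$. It factors $M_s\to M_t$ through the map $H_k(X_{-\omega(\ell)})\to M_t$ induced by~$S$. The shell $X_{-\omega(\ell)}$ deformation retracts onto the sphere $Y=\{\|x\|=\ell\}$, which contains~$\sigma$. Every $y\in Y$ satisfies $d(y,\sigma)\le\Lambda D<\delta'-e$. By Lemma~\ref{lem:fill}, $S|_Y$ is null-homotopic in $\RR^{\delta'}(P\cap X_t)$. So $M_s\to M_t$ has rank at most $\dim H_k(\mathrm{point})<\dim H_k(\mathbb S^k)$, and no $h$-interleaving exists.
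\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textnormal{(i)}]
Sufficiency is Corollary~\ref{cor:main}(iii). For necessity, we consider the three inequalities in turn and use~\eqref{eq:top}.

Suppose $\delta<2\e$. Let $X$ be a circle of length $l\delta\ge4\varrho$, with $l\ge3$ an integer, and let $P$ consist of $l$ equally spaced points. Then $\rhox\ge\varrho$ and $P$ is an $\e$-sample. The complex $\RR^\delta(P)$ has no edges, so the estimator vanishes in degree~$1$, whereas $H_1(X)\neq0$.

Suppose $2\e\le\delta$ and $\delta'<\delta+\e$. Then $\delta'<\frac k{k+1}\delta+\e$ for large~$k$, and Case~1 above applies.

Suppose finally that $2\e\le\delta$ and $\delta+\e\le\delta'$, but $\delta'>\varrho$. We use the inscribed regular simplex, which also governs the filling radius of spheres~\cite{Katz,LMO}. Choose $\varrho'$ with $\max\{\varrho,\delta\}<\varrho'<\delta'$. Let $X$ be the round $m$-sphere whose great circles have length $4\varrho'$, so that $\rhox=\varrho'$. The vertex set $\sigma$ of an inscribed regular $(m+1)$-simplex has diameter $\frac{2\varrho'}\pi\arccos(-\frac1{m+1})$. Fix $m\ge1$ so large that this is less than~$\delta'$. The vertices sum to zero as vectors, so every point of~$X$ is at distance at most $\varrho'$ from~$\sigma$.

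Let $P\supseteq\sigma$ be an $\e_1$-sample, where $\e_1=\min\{\e,\ \varrho'-\delta,\ \delta'-\varrho'\}$. Apply Lemma~\ref{lem:homotopies}(ii) with $\e_1$ in place of~$\e$ and with scales $(\delta,\varrho')$. Here $u=\varrho'-e>\delta$, so $A=\RR^\delta(P)$. The inclusion $\RR^\delta(P)\to\RR^{\varrho'}(P)$ is thus homotopic to~$ST$. Since $\varrho'<\delta'-e$, Lemma~\ref{lem:fill} with $Y=X$ shows that $S$ is null-homotopic in $\RR^{\delta'}(P)$. Hence $H_m(\RR^\delta(P))\to H_m(\RR^{\delta'}(P))$ is zero, whereas $H_m(X)\ne0$.
\end{proof}

\end{document}
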